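\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Non-linear KM-arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
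A KM-arc of type $t$ in $\PG(2,q)$, $q=2^h$, is a set of $q+t$ points meeting each line in $0$, $2$ or $t$ points. Vandendriessche conjectured that on each $t$-secant such a set cuts out a coset of an additive subgroup of $\F_q$.

We disprove this conjecture. We construct a KM-arc of type $q/Q$ from any ovoid of $\PG(3,Q)$, where $\F_Q$ is a proper subfield of $\F_q$, and we characterize these arcs by the position of their $t$-secants. The Suzuki--Tits ovoids give counterexamples whenever $h$ is neither a prime nor a power of $2$. On the other hand, we prove the conjecture for $t\geq q/4$, and for $t=q/2^k$ when the prime divisors of $h$ are large in terms of $k$.
\end{abstract}

\section{Introduction}

A point set of $\PG(2,q)$, $q=2^h$, is of \emph{even type} if each line meets it in an even number of points. These sets are the words of the dual binary code of the plane, and the smallest non-empty ones are the hyperovals. In \cite{KM} Korchm\'aros and Mazzocca started the study of the following sets of even type.

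\begin{definition}
Let $2<t<q$. A \emph{KM-arc of type $t$} in $\PG(2,q)$ is a set of $q+t$ points meeting each line in $0$, $2$ or $t$ points.
\end{definition}

The basic structure theorem is due to Korchm\'aros and Mazzocca and to G\'acs and Weiner.

\begin{result}[\cite{KM,GW}]
\label{nucleus}
The type $t$ of a KM-arc divides $q$. There are $q/t+1$ $t$-secants and they pass through a common point off the arc, called the \emph{nucleus}.
\end{result}

If the nucleus is the point at infinity of the vertical lines, then the arc meets a $t$-secant $x=a$ in a set $\{a\}\times S_a$ with $S_a\subseteq \F_q$. The arc is called \emph{linear} if each $S_a$ is a coset of an additive subgroup of $\F_q$. This does not depend on the coordinates, since a collineation between two lines which preserves the point at infinity is a semilinear affine map.

\begin{conjecture}[Vandendriessche \cite{V2011}, see also \cite{V2017}]
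\label{conj}
Every KM-arc of $\PG(2,q)$ is linear.
\end{conjecture}

There is a good deal of evidence for this. G\'acs and Weiner \cite{GW} proved that the sets $S_a$ share with cosets the \emph{Vandermonde property}, that is, $\sum_{y\in S_a}y^i=0$ for $1\leq i\leq t-2$. For $t=4$ this is the same as linearity. The arcs obtained in \cite{KM,GW} by lifting ovals and hyperovals of subplanes with a trace map are linear. So are the translation and elation KM-arcs, which De Boeck and Van de Voorde studied by means of $\F_2$-linear sets \cite{DBV2016,DBV2019}. Finally, the conjecture holds for $q\leq 32$, where all KM-arcs are classified \cite{V2017}. For a recent application of KM-arcs to dual codes of projective spaces see \cite{Adriaensen}.

\medskip

Our main result is that Conjecture \ref{conj} is false.

\begin{theorem}
\label{main}
Let $Q=2^k$ with $k\geq 3$ odd, and put $\sigma=2^{(k+1)/2}$. Let $q=Q^n$, $n\geq 2$, take $\theta\in\F_q\setminus\F_Q$ and denote by $\Tr$ the trace of $\F_q$ over $\F_Q$. Then
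\[
\{(x,y)\in\F_Q\times\F_q : \Tr(\theta y)=\Tr(y)^{\sigma+2}+x\Tr(y)+x^{\sigma}\}\ \cup\ \{(\theta,y) : \Tr(y)=0\}
\]
is a KM-arc of type $q/Q$ in $\PG(2,q)$, and none of its sets $S_a$, $a\in\F_Q$, is a coset of an additive subgroup.
\end{theorem}

Thus the conjecture fails in $\PG(2,2^h)$ whenever $h$ is neither a prime nor a power of $2$, starting from $\PG(2,64)$. Our second result shows that the restriction $k\geq 3$ is necessary and that, for a given $k$, counterexamples need a small subfield other than $\F_2$.

\begin{theorem}
\label{positive}
\begin{enumerate}
\item Every KM-arc of type $q/2$ or $q/4$ in $\PG(2,q)$ is linear.
\item For each $k$ there is a constant $p_k$ with the following property. If $q=2^h$ and $h$ has no prime divisor smaller than $p_k$, then every KM-arc of type $q/2^k$ in $\PG(2,q)$ is linear.
\end{enumerate}
\end{theorem}

The case of type $q/2$ is the known classification of projective triads, cf. \cite{V2011}.

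\medskip

Our setting resembles that of Bartoli, Csajb\'ok, Marino and Trombetti \cite{BCMT}. They study a subspace over a subfield through its intersections with the subspaces over the full field, and transfer this information to its dual with respect to a trace form. In their terminology, a non-zero $\F_Q$-subspace of $V=\F_q^2$ is \emph{$(1,c)_Q$-evasive} if it meets each one-dimensional $\F_q$-subspace in dimension at most $c$. For us $V$ parametrizes the lines missing the nucleus, and the $t$-secants correspond to one-dimensional $\F_q$-subspaces. A KM-arc is then defined on the quotient $V/U^{\perp}$ for some small subspace $U$, and the intersections of $U$ with these one-dimensional subspaces measure how complicated the sets $S_a$ can be. The closest earlier construction is the trace lift of \cite{KM,GW}, where $U$ is the $(1,1)_Q$-evasive subspace $\F_Q^2$. In our construction the corresponding subspace is $(1,2)_Q$-evasive.

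In Section \ref{Sec:2} we associate a subspace with each KM-arc, bound its dimension in terms of $q/t$, and describe the arcs whose $t$-secants are defined over a subfield. In Section \ref{Sec:3} we construct KM-arcs from arbitrary ovoids, deduce Theorem \ref{main} and prove a converse. Section \ref{Sec:4} contains the proof of Theorem \ref{positive}.

\section{General properties and duality}
\label{Sec:2}

Throughout, $q=2^h$ and $Q=2^k$ with $1\leq k\leq h$. On $V=\F_q^2$ we use the standard inner product. The (ordinary) dual of an $\F_2$-subspace $U$ of $V$ is
\[U^{\perp}=\{\bx\in V : \Tr_{q/2}(\bx\cdot{\bf u})=0 \mbox{ for each } {\bf u}\in U\},\]
cf. \cite[Section 3]{BCMT}. Put $\bv_a=(a,1)$ for $a\in\F_q$ and $\bv_\infty=(1,0)$, and let
\[D_a=\la \bv_a\ra_{\F_q},\qquad \ell_a(\bx)=\bx\cdot\bv_a .\]
Then $\ker\ell_a=D_a^{\perp}$, and for $a\neq b$ the map $(\ell_a,\ell_b)\colon V\rightarrow\F_q^2$ is a bijection.

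We take $(0,0,1)$ as the nucleus. The other points of $\PG(2,q)$ are $(\bv_a,y)$ with $y\in\F_q$, and for $a\neq\infty$ we write them as affine points $(a,y)$. The vector $\bx=(\mu,\nu)$ represents the line $y=\mu x+\nu$, whose points are $(\bv_a,\ell_a(\bx))$.

\begin{definition}
Let $A$ be a set of $Q+1$ elements of $\F_q\cup\{\infty\}$. For $a\in A$ let $S_a$ be a subset of $\F_q$ of size $q/Q$, let $\chi_a$ be its characteristic function and put $f_a=\chi_a\circ\ell_a$. The sets $S_a$ form a \emph{KM-system of order $Q$} over $\F_q$ if
\begin{equation}
\label{km}
\sum_{a\in A}f_a(\bx)\in\{0,2\}\quad\mbox{for each }\bx\in V.
\end{equation}
\end{definition}

By Result \ref{nucleus}, for $q/Q\geq 4$ the KM-arcs of type $q/Q$ with nucleus $(0,0,1)$ are exactly the sets $\{(\bv_a,y) : a\in A,\ y\in S_a\}$ arising from KM-systems. It will be convenient to allow $q/Q\in\{1,2\}$ as well.

We regard functions on a finite set as random variables with respect to the uniform distribution. In particular, the functions $f_a$ are pairwise independent.

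\begin{lemma}
\label{indep}
Let $X_1,\ldots,X_m$ be pairwise independent random variables with non-negative integer values, whose sum is always $0$ or $2$.
\begin{enumerate}
\item If one of them takes the value $2$, then the others vanish identically.
\item Otherwise, if exactly $s\geq 1$ of them do not vanish identically, then $s\geq 2$ and each of these has mean $1/(s-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\neq j$ any value of $X_i$ occurs together with any value of $X_j$, which proves the first part. In the second case $X_i\sum_{j\neq i}X_j=X_i$. Taking means, $\sum_{j\neq i}\E X_j=1$ whenever $\E X_i\neq 0$, and the assertion follows.
\end{proof}

By the \emph{degree} of a function $f\colon\F_2^m\rightarrow\F_2$ we mean its degree as a reduced polynomial in $m$ variables. Put $\partial_zf(y)=f(y+z)+f(y)$. We will use the following standard facts on Reed--Muller codes, see \cite[Chapter 13]{MS}.

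\begin{result}
\label{RM}
Let $f$ be a non-zero function of degree at most $w$.
\begin{enumerate}
\item The support of $f$ has density at least $2^{-w}$. If equality holds, then it is an affine subspace.
\item The function $\partial_{z_1}\cdots\partial_{z_w}f$ is a constant, which depends multilinearly on $z_1,\ldots,z_w$. This multilinear form is zero if and only if $f$ has degree less than $w$.
\item If the domain is $\F_q$ and $f(y)=\sum_{e=0}^{q-1}c_ey^e$, then the degree of $f$ is the largest binary weight of an exponent $e$ with $c_e\neq 0$.
\end{enumerate}
\end{result}

Hence, to prove that $S_a$ is a coset, it is enough to show that $\chi_a$ has degree at most $k$. Write $\chi_a(y)=\sum_{e=0}^{q-1}c_{a,e}y^e$. We identify $e$ with the subset of $\{0,\ldots,h-1\}$ given by the positions of its non-zero binary digits. By $\bv^{(i)}$ we denote the vector obtained from $\bv$ by raising its coordinates to the power $2^i$.

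\begin{proposition}
\label{degree}
In a KM-system of order $Q$ each $\chi_a$ has degree at most $Q-1$, and for each exponent $e$
\begin{equation}
\label{tensor}
\sum_{a\in A}c_{a,e}\bigotimes_{i\in e}\bv_a^{(i)}=0,
\end{equation}
where the tensor product is taken over $\F_q$.
\end{proposition}
\begin{proof}
By \eqref{km}, $\sum_a f_a=0$ modulo $2$. Fix $a$. Given $z_b\in\F_q$ for $b\in A\setminus\{a\}$, choose $\bx_b\in\ker\ell_b$ with $\ell_a(\bx_b)=z_b$. Since $\partial_{\bx_b}f_b=0$, the product of the $Q$ operators $\partial_{\bx_b}$ annihilates $f_a$. So the product of the $\partial_{z_b}$ annihilates $\chi_a$, which proves the first part.

The polynomial $\sum_a\chi_a(\ell_a(\mu,\nu))$ has degree less than $q$ and vanishes on $\F_q^2$, so it is zero. Its homogeneous part of degree $e$ is $\sum_ac_{a,e}\prod_{i\in e}\ell_a(\mu,\nu)^{2^i}$. The $2^{|e|}$ monomials arising from the product are distinct, and their coefficients are the coordinates of the left-hand side of \eqref{tensor}.
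\end{proof}

Next we attach subspaces to a KM-system. Let $Z_a=\{z\in\F_q : S_a+z=S_a\}$ and define
\[U_a=\left(\ell_a^{-1}(Z_a)\right)^{\perp},\qquad U=\sum_{a\in A}U_a.\]
Then $U_a\subseteq U\cap D_a$ and $f_a$ is a function on $V/U_a^{\perp}$. Also, $\dim_2U_a=h-\dim_2Z_a\geq k$, with equality if and only if $S_a$ is a coset. The next result shows that the dimension of $U$ is bounded independently of $q$. Its proof uses the classical large spectrum argument of Bogolyubov, cf. \cite[Chapter 4]{TV}.

\begin{proposition}
\label{bounded}
In a KM-system of order $Q$ we have $\dim_2U_a\leq Q\,4^Q$ for each $a\in A$.
\end{proposition}
\begin{proof}
Fix $a$. Below, $\{b,c\}$ runs over the pairs in $A\setminus\{a\}$. On each fibre $\ell_a=y$ the function $\sum_{b\neq a}f_b$ has mean $1$. By \eqref{km} it is constant if $y\in S_a$, and it takes only the values $0$ and $2$ otherwise. So the mean of $\sum_{\{b,c\}}f_bf_c$ on the fibre is $0$ or $1/2$, respectively. It follows that for each $z\in\F_q$
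\begin{equation}
\label{shift}
\frac{|(S_a+z)\setminus S_a|}{2q}=\sum_{\{b,c\}}I_{bc}(z),\qquad\mbox{where } I_{bc}(z)=\E\left[\chi_a(\ell_a+z)f_bf_c\right].
\end{equation}
Put $\psi(y)=(-1)^{\Tr_{q/2}(y)}$ and expand $\chi_a(y)=\sum_{\lambda}\widehat\chi_a(\lambda)\psi(\lambda y)$ over the reals, so that $\sum_\lambda\widehat\chi_a(\lambda)^2=1/Q$. Write $[a,b]=\det(\bv_a,\bv_b)$. The linear relations among $\bv_a,\bv_b,\bv_c$ are the multiples of $[b,c]\bv_a+[a,c]\bv_b+[a,b]\bv_c={\bf 0}$, and hence
\[I_{bc}(z)=\sum_{\lambda\in\F_q}\widehat\chi_a(\lambda[b,c])\,\widehat\chi_b(\lambda[a,c])\,\widehat\chi_c(\lambda[a,b])\,\psi(\lambda[b,c]z).\]
Let $\varepsilon=1/(Q2^Q)$ and $\Lambda=\{\lambda : |\widehat\chi_a(\lambda)|\geq\varepsilon\}$. Then $|\Lambda|\leq Q4^Q$. Take $z$ such that $\psi(\lambda z)=1$ for each $\lambda\in\Lambda$. Since $I_{bc}(0)=0$ by \eqref{km}, the Cauchy--Schwarz inequality gives
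\[I_{bc}(z)=I_{bc}(z)-I_{bc}(0)\leq 2\varepsilon/Q.\]
By \eqref{shift}, the symmetric difference of $S_a$ and $S_a+z$ has density at most $4(Q-1)\varepsilon<2^{2-Q}$. This set is the support of $\partial_z\chi_a$, which has degree at most $Q-2$ by Proposition \ref{degree}. By Result \ref{RM} it is empty. Thus $z\in Z_a$, and $Z_a$ has codimension at most $|\Lambda|$.
\end{proof}

We close this section with a converse of the lifting constructions of \cite{KM,GW}.

\begin{proposition}
\label{cone}
Consider a KM-system over $\F_q$ with $A\subseteq\F_r\cup\{\infty\}$ for some subfield $\F_r$. Then there are a non-zero $\F_r$-linear map $L\colon\F_q\rightarrow\F_r$ and a KM-system $(S'_a)_{a\in A}$ over $\F_r$ such that $S_a=L^{-1}(S'_a)$ for each $a\in A$.
\end{proposition}
\begin{proof}
The set $Z=\{z : S_a+\F_rz=S_a\mbox{ for each }a\in A\}$ is a proper $\F_r$-subspace of $\F_q$. First we show that if $z\notin Z$, then each coset of $\F_rz$ contains exactly $r/Q$ elements of each $S_a$.

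On a coset $\bx+(\F_rz)^2$ the functions $f_a$ are pairwise independent, and the mean of $f_a$ is
\[m_a(\bx)=|S_a\cap(\ell_a(\bx)+\F_rz)|/r.\]
For $a\neq b$ the values $\ell_a(\bx)$ and $\ell_b(\bx)$ can be prescribed arbitrarily. So by Lemma \ref{indep} each non-zero value of $m_a$ equals each non-zero value of $m_b$. Hence there is an integer $s\geq 2$ such that each $m_a$ takes values in $\{0,1/(s-1)\}$, and for each $\bx$ the number of indices $a$ with $m_a(\bx)\neq 0$ is $0$ or $s$. Here $s-1$ divides $r$, and $s\neq 2$ since $z\notin Z$. Thus $s$ is odd.

Let $\epsilon_a$ be the characteristic function of the support of $m_a$, and sum the congruence $\sum_b\epsilon_b\equiv 0\pmod s$ over a fibre of $\ell_a$. The terms with $b\neq a$ give the same contribution on all fibres, so $q\epsilon_a$ is constant modulo $s$. Therefore $\epsilon_a$ is constant, and $m_a$ is identically equal to its mean $1/Q$, as claimed.

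Now suppose that $Z$ is not an $\F_r$-hyperplane. Take a $2$-dimensional $\F_r$-subspace $Y$ with $Y\cap Z=\{0\}$, and take $y\in S_a$. Count the elements of $S_a$ in the affine plane $y+Y$, first along a parallel class and then along the lines through $y$. This gives
\[r\cdot\frac rQ=1+(r+1)\left(\frac rQ-1\right),\]
that is $Q=1$, a contradiction. So $Z=\ker L$ for a non-zero $\F_r$-linear functional $L$. Since $L(\ell_a(\mu,\nu))=\ell_a(L(\mu),L(\nu))$ for $a\in A$, the sets $S'_a=L(S_a)$ satisfy \eqref{km} over $\F_r$.
\end{proof}

\section{KM-arcs from ovoids}
\label{Sec:3}

In this section $Q\geq 4$, $q=Q^n$ with $n\geq 2$, $\Tr=\Tr_{q/Q}$ and $\theta\in\F_q\setminus\F_Q$. For $y\in\F_q$ we write
\[y_0=\Tr(y),\qquad y_1=\Tr(\theta y).\]
The map $y\mapsto(y_0,y_1)$ is $\F_Q$-linear and onto $\F_Q^2$.

\subsection{The construction}

Consider the $4$-dimensional $\F_Q$-subspace
\[W=\la 1,\theta\ra_{\F_Q}\oplus\la 1,\theta\ra_{\F_Q}\]
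of $V$. It is $(1,2)_Q$-evasive, as an instance of the direct sum construction of \cite[Section 2]{BCMT}. It meets $D_c$ in dimension $2$ for each $c\in\F_Q$, and it also contains the vector $\bv_\theta$. The class of $\bx=(\mu,\nu)$ in $V/W^{\perp}$ has coordinates $(\mu_0,\mu_1,\nu_0,\nu_1)$, and these intersections give the following linear forms on $V/W^{\perp}$:
\begin{equation}
\label{forms}
\ell_c(\bx)_0=\mu_0c+\nu_0,\qquad \ell_c(\bx)_1=\mu_1c+\nu_1\quad(c\in\F_Q),\qquad \ell_\theta(\bx)_0=\mu_1+\nu_0.
\end{equation}
We identify the class of $\bx$ with the line $M_{\bx}$ of $\PG(3,Q)$ whose affine points are
\[(1,\ c,\ \mu_0c+\nu_0,\ \mu_1c+\nu_1),\qquad c\in\F_Q.\]
It is spanned by $(1,0,\nu_0,\nu_1)$ and $(0,1,\mu_0,\mu_1)$. Hence the last form in \eqref{forms} vanishes exactly when $M_{\bx}$ is totally isotropic with respect to the symplectic form
\begin{equation}
\label{symp}
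X_0Y_3+X_3Y_0+X_1Y_2+X_2Y_1.
\end{equation}

Recall that an \emph{ovoid} of $\PG(3,Q)$ is a set of $Q^2+1$ points, no three of which are collinear. We need the following theorems of Segre, Tits and Barlotti, respectively; see \cite[Chapter 16]{Hirschfeld} and \cite{Tits}.

\begin{result}
\label{ovoids}
\begin{enumerate}
\item The tangent lines of an ovoid of $\PG(3,Q)$, $Q$ even, are the totally isotropic lines of a symplectic polarity.
\item If $Q=2^k$ with $k\geq 3$ odd and $\sigma=2^{(k+1)/2}$, then
\[\{(1,x,u,u^{\sigma+2}+xu+x^{\sigma}) : x,u\in\F_Q\}\cup\{(0,0,0,1)\}\]
is an ovoid, the Suzuki--Tits ovoid, and its polarity is given by \eqref{symp}.
\item An ovoid whose sections by non-tangent planes are all conics is an elliptic quadric.
\end{enumerate}
\end{result}

We say that an ovoid $\cO$ is in \emph{standard position} if its polarity is given by \eqref{symp} and it contains $P=(0,0,0,1)$. By choosing a symplectic basis, any ovoid can be put in standard position so that a prescribed tangent line becomes $X_0=X_1=0$. The tangent plane at $P$ is then $X_0=0$, and each line through $P$ outside this plane contains one further point of $\cO$. Therefore
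\[\cO=\{(1,x,u,g(x,u)) : x,u\in\F_Q\}\cup\{P\}\]
for some function $g\colon\F_Q^2\rightarrow\F_Q$.

\begin{theorem}
\label{construction}
If $\cO$ is an ovoid in standard position, then
\[\cK(\cO,\theta)=\{(c,y)\in\F_Q\times\F_q : y_1=g(c,y_0)\}\cup\{(\theta,y) : y_0=0\}\]
is a KM-arc of type $q/Q$ in $\PG(2,q)$. For $c\in\F_Q$ the set $S_c$ is a coset of an additive subgroup if and only if $u\mapsto g(c,u)+g(c,0)$ is additive.
\end{theorem}
\begin{proof}
Here $A=\F_Q\cup\{\theta\}$, and each of the sets $S_a$ has size $q/Q\geq 4$. Take $\bx\in V$. The point at infinity of $M_{\bx}$ is not $P$, so by \eqref{forms}
\[\sum_{c\in\F_Q}f_c(\bx)=|M_{\bx}\cap\cO|.\]
Also, $f_\theta(\bx)=1$ if and only if $M_{\bx}$ is totally isotropic, that is, tangent to $\cO$. In this case $\sum_af_a(\bx)=1+1$. Otherwise $f_\theta(\bx)=0$ and $M_{\bx}$ meets $\cO$ in $0$ or $2$ points. This proves \eqref{km}.

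The set $S_c$ is the preimage of the graph of $g(c,\cdot)$ under a surjective additive map. So it is a coset if and only if this graph is a coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{construction} with $g(x,u)=u^{\sigma+2}+xu+x^\sigma$. For each $c\in\F_Q$ we have
\[g(c,u+1)+g(c,u)+g(c,1)+g(c,0)=u^{\sigma}+u^2.\]
This is not the zero function on $\F_Q$, because $2<\sigma<Q$.
\end{proof}

\begin{example}
\label{ex64}
For each $\theta\in\F_{64}\setminus\F_8$ the $72$ points of
\[\{(x,y)\in\F_8\times\F_{64} : \theta y+\theta^8y^8=(y+y^8)^6+x(y+y^8)+x^4\}\cup(\{\theta\}\times\F_8)\]
form a non-linear KM-arc of type $8$ in $\PG(2,64)$.
\end{example}

For fixed $Q$ the number of counterexamples grows with $q$.

\begin{corollary}
If $Q$ and $q=2^h$ are as in Theorem \ref{main}, then $\PG(2,q)$ contains at least $(q-Q)/(hQ(Q-1))$ pairwise $\mathrm{P}\Gamma\mathrm{L}(3,q)$-inequivalent non-linear KM-arcs of type $q/Q$.
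\end{corollary}
\begin{proof}
A collineation mapping $\cK(\cO,\theta)$ to $\cK(\cO,\theta')$ fixes the nucleus. It induces an element of $\mathrm{P}\Gamma\mathrm{L}(2,q)$ mapping $\F_Q\cup\{\theta\}$ to $\F_Q\cup\{\theta'\}$. The image of the subline $\F_Q\cup\{\infty\}$ shares at least $Q-1\geq 3$ points with this subline, so it coincides with it. Hence $\infty$ is fixed and $\theta$ is mapped to $\theta'$. The element is then of the form $x\mapsto\alpha x^{2^i}+\beta$ with $\alpha\in\F_Q^*$ and $\beta\in\F_Q$, and there are $hQ(Q-1)$ such maps.
\end{proof}

\subsection{A characterization}

By Proposition \ref{cone}, a KM-arc with $A=\F_Q\cup\{\infty\}$ is the lift of an oval of $\PG(2,Q)$. We now show that moving one of its $t$-secants leads exactly to the ovoids.

\begin{theorem}
\label{converse}
Up to a substitution $y\mapsto\lambda y+\eta$, each KM-arc of type $q/Q$ with $A=\F_Q\cup\{\theta\}$ equals $\cK(\cO,\theta)$ for some ovoid $\cO$ in standard position.
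\end{theorem}
\begin{proof}
First we prove that $S_\theta$ is a coset of an $\F_Q$-hyperplane. For this step we may assume $\F_q=\F_Q(\theta)$, by Proposition \ref{cone}. Suppose that the exponent $e$ contains distinct positions $i\equiv j\pmod k$, and apply the determinant to the corresponding two factors in \eqref{tensor}. This annihilates the terms with $a\in\F_Q$. The automorphisms $x\mapsto x^{2^i}$ and $x\mapsto x^{2^j}$ are distinct and agree on $\F_Q$, so $\theta^{2^i}\neq\theta^{2^j}$. Hence $c_{\theta,e}=0$.

It follows that $\chi_\theta$ has degree at most $k$, so $S_\theta$ is a coset of $Z_\theta$. Let $Z_\theta$ be defined by the independent equations $\Tr_{q/2}(b_jy)=0$, $1\leq j\leq k$. Then $\chi_\theta(y)=\prod_j(\Tr_{q/2}(b_jy)+\delta_j)$ for some $\delta_j\in\F_2$. Thus for $|e|=k$ the coefficient $c_{\theta,e}$ is the determinant of the vectors ${\bf b}^{(i)}$, $i\in e$, where ${\bf b}=(b_1,\ldots,b_k)$. The vectors ${\bf b}^{(i)}$, $0\leq i<h$, span $\F_q^k$, since the $b_j$ are $\F_2$-independent. If ${\bf b}^{(0)}$ and ${\bf b}^{(k)}$ were independent, then we could extend them to a basis by further vectors ${\bf b}^{(i)}$ and obtain $c_{\theta,e}\neq 0$ with $0,k\in e$. So they are proportional, that is, $b_j/b_1\in\F_Q$ for each $j$, as required.

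We return to an arbitrary $q=Q^n$. After a substitution we have $S_\theta=\{y : y_0=0\}$.

\medskip

Next we show that the arc is defined on $V/W^{\perp}$. Take $z\neq 0$ with $z_0=z_1=0$, take $c\in\F_Q$ and $y\in S_c$. Choose $\bx$ with $\ell_c(\bx)=y$ and $\ell_\theta(\bx)\in S_\theta$. On $\bx+(\F_Qz)^2$ we have $f_\theta=1$ by \eqref{forms}, and the functions $f_a$ are pairwise independent. By Lemma \ref{indep} also $f_c=1$ on this coset, so $y+z\in S_c$.

Hence there is a set $\cO'$ of $Q^2$ affine points $(x,u,w)$ of $\PG(3,Q)$ such that
\[S_c=\{y : (c,y_0,y_1)\in\cO'\}\quad\mbox{for } c\in\F_Q.\]
By \eqref{km}, the line $M_{\bx}$ meets $\cO'$ in one point if $\mu_1=\nu_0$, and in $0$ or $2$ points otherwise. It remains to consider the lines in the planes $x=c$. They have direction $(0,0,1)$ or $(0,1,d)$ with $d\in\F_Q$.

\medskip

The lines $M_{\bx}$ in a fixed plane $u=\mu_0x+\nu_0$ are parametrized by $(\mu_1,\nu_1)$. Here $f_c$ depends only on $\mu_1c+\nu_1$, while $f_\theta$ depends only on $\mu_1$ and has mean $1/Q$. By Lemma \ref{indep} all $Q+1$ functions have mean $1/Q$. So each affine line with direction $(0,0,1)$ contains exactly one point of $\cO'$.

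The lines $M_{\bx}$ in a fixed plane $w=du+\alpha x+\beta$ are parametrized by $(\mu_0,\nu_0)$, and they satisfy $\mu_1=d\mu_0+\alpha$. Here $f_c$ depends only on $\mu_0c+\nu_0$, and $f_\theta=1$ exactly when $\mu_0d+\nu_0=\alpha$. Thus Lemma \ref{indep} applies to $X_d=f_d+f_\theta$ and $X_c=f_c$, $c\neq d$.

Suppose that a line with direction $(0,1,d)$ in the plane $x=d$ contains a point $(d,\alpha,\gamma)$ of $\cO'$. Consider the plane $w=du+\alpha x+\gamma$ through this line. There $X_d$ takes the value $2$, so the other variables vanish and $f_d=f_\theta$. Hence the line contains no further point of $\cO'$. Consequently, in every plane $w=du+\alpha x+\beta$ the mean of $X_d$ is $1/Q$ or $2/Q$. By Lemma \ref{indep} each $X_c$ has mean at most $2/Q$, so each line with direction $(0,1,d)$ contains at most two points of $\cO'$.

We proved that $\cO=\cO'\cup\{P\}$ is an ovoid. The lines $M_{\bx}$ with $\mu_1=\nu_0$ are tangent to it, and their Pl\"ucker vectors span a hyperplane. So the polarity of $\cO$ is given by \eqref{symp}.
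\end{proof}

For this class of arcs, Conjecture \ref{conj} is therefore a statement about the classification of ovoids.

\begin{corollary}
\label{equiv}
All KM-arcs of type $q/Q$ with $A=\F_Q\cup\{\theta\}$ are linear if and only if all ovoids of $\PG(3,Q)$ are elliptic quadrics.
\end{corollary}
\begin{proof}
For an elliptic quadric in standard position $g$ is a polynomial of degree $2$, so $g(c,u)+g(c,0)$ is additive in $u$. By Theorems \ref{construction} and \ref{converse} this proves one implication.

Now suppose that all these arcs are linear. By Theorem \ref{construction}, each oval section of an ovoid becomes an additive coset when any one of its tangent lines is taken as the line at infinity. By Payne's classification of translation ovals \cite{Payne}, it is equivalent to $\{(1,u,u^{2^i}) : u\in\F_Q\}\cup\{(0,0,1)\}$ with $1\leq i<k$ and $\gcd(i,k)=1$. Moving the tangent line at $(1,0,0)$ to infinity, we get the affine set
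\[\{(v^{2^i},v^{2^i-1}) : v\in\F_Q\}.\]
By the third part of Result \ref{RM} this is a coset only for $i=1$. So the oval is a conic, and Result \ref{ovoids} applies.
\end{proof}

\section{On the linearity of KM-arcs of large type}
\label{Sec:4}

In this section we prove Theorem \ref{positive}.

\begin{proof}[Proof of the first part of Theorem \ref{positive}]
For $Q=2$ the assertion follows from Proposition \ref{degree} and Result \ref{RM}. Let $Q=4$. We may assume $A=\{0,1,\infty,a,b\}$. By Proposition \ref{cone} it is enough to consider KM-systems over $\F_q=\F_2(a,b)$. By Proposition \ref{degree} we only have to show that all coefficients with an exponent $e=\{i,j,l\}$ of weight $3$ vanish.

Applying the determinant to the first two factors in \eqref{tensor}, we get
\[c_{a,e}\left(a^{2^i}+a^{2^j}\right)\bv_a^{(l)}+c_{b,e}\left(b^{2^i}+b^{2^j}\right)\bv_b^{(l)}={\bf 0}.\]
So both summands are zero. Two distinct automorphisms of $\F_q$ differ on $a$ or on $b$, and hence $c_{a,e}=0$ or $c_{b,e}=0$. At most four terms remain in \eqref{tensor}. Any three of them are annihilated by a product of three linear forms which does not vanish on the fourth tensor. Thus all coefficients are zero.
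\end{proof}

For the second part we show that, in the absence of subfields, the tensor powers of the one-dimensional subspaces are highly independent. The proof specializes to the coordinates $x,x^2,\ldots,x^{2^{w-1}}$ of the Gabidulin subspace, cf. \cite[Section 2]{BCMT}. From now on tensor products are taken over $\F_2$.

\begin{lemma}
\label{mds}
Let $K$ be a field in which $\F_2$ is algebraically closed, and let $a_1,\ldots,a_N$ be distinct elements of $K$, with $N\leq 2^w$. Put $D_j=\la(a_j,1)\ra_K$. Then the sum of the subspaces $D_1^{\otimes w},\ldots,D_N^{\otimes w}$ of $(K^2)^{\otimes w}$ is direct.
\end{lemma}
\begin{proof}
Since $\F_2$ is perfect, $K$ is a regular extension of $\F_2$. Hence $R=K^{\otimes w}$ is an integral domain, see \cite[Chapter VIII, \S4]{Lang}. Identify $(K^2)^{\otimes w}$ with $R^{2^w}$, with coordinates indexed by the subsets $I$ of $\{0,\ldots,w-1\}$. Then $D_j^{\otimes w}=R\,{\bf r}_j$, where the $I$-th coordinate of ${\bf r}_j$ is the tensor with factors $a_j$ in the positions of $I$ and $1$ elsewhere.

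The ring homomorphism
\[R\rightarrow K,\qquad x_0\otimes x_1\otimes\cdots\otimes x_{w-1}\mapsto x_0\,x_1^2\cdots x_{w-1}^{2^{w-1}}\]
maps ${\bf r}_j$ to $(1,a_j,a_j^2,\ldots,a_j^{2^w-1})$. So an $N\times N$ minor of the matrix with rows ${\bf r}_j$ is mapped to a non-zero Vandermonde determinant. This minor is a non-zero element of the domain $R$, and hence the ${\bf r}_j$ are linearly independent over $R$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{positive}]
Put $N=2^k+1$ and consider a non-linear KM-arc of type $q/2^k$. Let $w$ be the largest degree of the functions $f_a$. By Result \ref{RM} and Proposition \ref{degree} we have $k+1\leq w<2^k$. The multilinear form
\[T_a(\bx_1,\ldots,\bx_w)=\partial_{\bx_1}\cdots\partial_{\bx_w}f_a\]
is defined on $V/U_a^{\perp}$, so by duality it is an element of $U_a^{\otimes w}$. These tensors are not all zero, and by \eqref{km}
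\begin{equation}
\label{relation}
\sum_{a\in A}T_a=0\quad\mbox{in } U^{\otimes w}.
\end{equation}
Number the elements of $A$ from $1$ to $N$. By Proposition \ref{bounded}, for given $k$ there are only finitely many possibilities for the data $(U;U_1,\ldots,U_N;w;T_1,\ldots,T_N)$, up to $\F_2$-linear isomorphism.

Suppose that $p_k$ does not exist. Then the same data occur in a sequence of planes $\PG(2,q_i)$, $q_i=2^{h_i}$, such that the smallest prime divisor of $h_i$ tends to infinity. For each $i$ we have distinct elements $a_{i1},\ldots,a_{iN}$, which we may assume to be different from $\infty$, and an injective $\F_2$-linear map $\varphi_i\colon U\rightarrow\F_{q_i}^2$ with $\varphi_i(U_j)\subseteq\la(a_{ij},1)\ra_{\F_{q_i}}$.

Let $K$ be the ultraproduct of the fields $\F_{q_i}$ with respect to a non-principal ultrafilter. For each $m\geq 1$ and all large $i$, the equation $x^{2^m}=x$ has only the solutions $0$ and $1$ in $\F_{q_i}$. So $\F_2$ is algebraically closed in $K$. The sequences $(a_{ij})_i$ define distinct elements $a_j$ of $K$, and the maps $\varphi_i$ define an injective $\F_2$-linear map $\varphi\colon U\rightarrow K^2$ with $\varphi(U_j)\subseteq\la(a_j,1)\ra_K$.

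The map $\varphi^{\otimes w}$ is injective as well. Applying it to \eqref{relation} gives a non-trivial relation among the subspaces $D_j^{\otimes w}$. Since $N\leq 2^{k+1}\leq 2^w$, this contradicts Lemma \ref{mds}.
\end{proof}

\begin{remark}
KM-arcs with $t=4$ are linear by the Vandermonde property, and those with $q/t\leq 4$ by Theorem \ref{positive}. So in Example \ref{ex64} each of $q$, $t$ and $q/t$ is as small as possible. We do not know whether non-linear KM-arcs exist in $\PG(2,2^h)$ when $h\geq 8$ is a power of $2$. By Corollary \ref{equiv}, a non-classical ovoid over a proper subfield would give one. For $h$ prime, Theorem \ref{positive} leaves open the types for which $q/t$ is large, and our proof gives no explicit value for $p_k$. Finally, KM-arcs of type $q/Q$ with $\F_Q$ a subfield of $\F_q$ were already known to exist \cite{KM}, so our construction does not decide the separate conjecture of Korchm\'aros and Mazzocca that KM-arcs of every admissible type exist.
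\end{remark}

\begin{thebibliography}{99}

\bibitem{Adriaensen}
S. Adriaensen: Even sets and dual projective geometric codes: a tale of cylinders, arXiv:2601.12451.

\bibitem{BCMT}
D. Bartoli, B. Csajb\'ok, G. Marino and R. Trombetti: Evasive subspaces, J. Combin. Des. 29 (2021), 533--551.

\bibitem{DBV2016}
M. De Boeck and G. Van de Voorde: A linear set view on KM-arcs, J. Algebraic Combin. 44 (2016), 131--164.

\bibitem{DBV2019}
M. De Boeck and G. Van de Voorde: Elation KM-arcs, Combinatorica 39 (2019), 501--544.

\bibitem{GW}
A. G\'acs and Zs. Weiner: On $(q+t,t)$-arcs of type $(0,2,t)$, Des. Codes Cryptogr. 29 (2003), 131--139.

\bibitem{Hirschfeld}
J. W. P. Hirschfeld: Finite Projective Spaces of Three Dimensions, Oxford University Press, 1985.

\bibitem{KM}
G. Korchm\'aros and F. Mazzocca: On $(q+t)$-arcs of type $(0,2,t)$ in a desarguesian plane of order $q$, Math. Proc. Cambridge Philos. Soc. 108 (1990), 445--459.

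\bibitem{Lang}
S. Lang: Algebra, revised third edition, Springer, 2002.

\bibitem{MS}
F. J. MacWilliams and N. J. A. Sloane: The Theory of Error-Correcting Codes, North-Holland, 1977.

\bibitem{Payne}
S. E. Payne: A complete determination of translation ovoids in finite Desarguian planes, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. 51 (1971), 328--331.

\bibitem{TV}
T. Tao and V. Vu: Additive Combinatorics, Cambridge University Press, 2006.

\bibitem{Tits}
J. Tits: Ovo\"{\i}des et groupes de Suzuki, Arch. Math. 13 (1962), 187--198.

\bibitem{V2011}
P. Vandendriessche: Codes of Desarguesian projective planes of even order, projective triads and $(q+t,t)$-arcs of type $(0,2,t)$, Finite Fields Appl. 17 (2011), 521--531.

\bibitem{V2017}
P. Vandendriessche: On KM-arcs in small Desarguesian planes, Electron. J. Combin. 24 (2017), \#P1.51.

\end{thebibliography}

\end{document}
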